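\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wm}{\omega_{\min}}

\title{A Short Proof of the Displacement Bounds for Bridges\\ of Random Walks in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple random walk that is conditioned to be at the origin at time $2n$ travels a distance of order $\sqrt n$. For a transient walk in an i.i.d.\ environment on $\Z$, Gantert and Peterson proved that the quenched distance is $n^{\kappa/(\kappa+1)+o(1)}$ in the nestling case, and lies between $n^{1-\e}$ and $n/(\ln n)^{2-\e}$ in the marginally nestling and non-nestling cases.

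We prove all three results, together with the accompanying asymptotics of $P_\w(X_{2n}=0)$, by one elementary method. Since a bridge crosses each edge equally often in the two directions, it is enough to check an inequality at a single site for explicit edge weights. No slowdown estimates and no coarse graining are used.

In the non-nestling case the proof also removes a gap assumption on the environment. When there is a gap it gives the upper bound $O(n\ln\ln n/(\ln n)^3)$, which disproves the conjecture that the correct order is $n/(\ln n)^2$.
\end{abstract}

\section{Introduction}

Consider a walk on $\Z$ that steps to the right with a fixed probability $p\in(0,1)$ and to the left otherwise. All of its paths of length $2n$ from the origin back to the origin have the same probability $p^n(1-p)^n$. Its bridge therefore does not feel the drift, and the maximal displacement is of order $\sqrt n$. Answering a question of Benjamini, Gantert and Peterson \cite{GP} showed that this changes when the drift varies randomly from site to site. The purpose of this paper is to give a short and self-contained proof of their results.

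An environment is a sequence $\w=(\w_x)_{x\in\Z}$ in $(0,1)$, sampled from a law $P$ with expectation $E_P$. Given $\w$, the random walk in random environment (RWRE) is the Markov chain $(X_k)$ that moves from $x$ to $x+1$ with probability $\w_x$ and to $x-1$ with probability $1-\w_x$. Its \emph{quenched} law when started at $y$ is $P_\w^y$, and $P_\w=P_\w^0$. Let $\rho_x=(1-\w_x)/\w_x$. Two assumptions are always in force.

\begin{asm}\label{iid}
The $\w_x$ are i.i.d.\ and take values in $[c,1-c]$ for some $c>0$.
\end{asm}
\begin{asm}\label{transient}
$E_P\ln\rho_0<0$.
\end{asm}

By Solomon's theorem \cite{Sol}, for $P$-a.e.\ $\w$ the walk then tends to $+\infty$ almost surely from every starting point. This is the only result on RWRE that we use without proof.

The results depend on the smallest point $\wm$ of the support of $\w_0$. If $\wm<1/2$ (nestling case), the maximal displacement of the bridge is $n^{\kappa/(\kappa+1)+o(1)}$, where $\kappa>0$ solves $E_P\rho_0^\kappa=1$ (Theorem \ref{thmI}). If $\wm=1/2$ (marginally nestling case) or $\wm>1/2$ (non-nestling case), and $0<P(\w_0=\wm)<1$, it is at least $n^{1-o(1)}$ and at most a constant times $n/(\ln n)^2$ (Theorems \ref{thmII} and \ref{thmIII}). These statements contain Theorems 2.1, 3.1 and 4.1 of \cite{GP}. They also contain the decay rates of $P_\w(X_{2n}=0)$ found there, with the same constants.

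As in \cite{GP}, we compare the cost of staying in an interval $[-r,r]$ with the cost of coming back from distance $r$. The difficult step is the upper bound on the probability of staying. In \cite{GP}, which has the only proof we know of, the nestling case rests on the moderate deviation theorems of Fribergh, Gantert and Popov \cite{FGP} and on an adaptation of their proofs. The marginally nestling case uses the slowdown theorem of Pisztora and Povel \cite{PP}, their decomposition into blocks and excursions, exit time estimates from \cite{PPZ}, and small deviation asymptotics \cite{Mog}. The non-nestling case needs a second excursion analysis. We replace all of this by Lemmas \ref{upper} and \ref{lower}, each applied with one explicit choice per case.

The ingredients are classical. The two lemmas are forms of the Collatz--Wielandt bounds for a principal eigenvalue (see also \cite{DV}). The first is a Doob transform, and with constant weights it is the change of measure in \cite[Lemma 4.2]{GP}. The equality case of our one-site inequality is the continued fraction recursion for generating functions of hitting times, which Ahn and Peterson \cite{AP} estimate through expected crossing times. Our trigonometric weights are a discrete Pr\"ufer substitution. The random series that enter the weights are perpetuities, and the moment bounds we prove for them are special cases of \cite[Theorems 1.4 and 1.7]{AIR}; see also \cite{GG}. The traps used for the lower bounds are those of \cite{DPZ,GZ,GP}. What we add is the choice of weights and the observation that it suffices.

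Section \ref{general} contains the lemmas common to all cases. Sections \ref{secI}, \ref{secII} and \ref{secIII} treat the three cases in turn. In Section \ref{further} we use the estimates of Section \ref{secIII} to disprove Conjecture 5.1 of \cite{GP}.

We end with some notation. Let $T_x=\inf\{k\ge0:X_k=x\}$ and $M_n=\max_{k\le 2n}|X_k|$, and put
\[
p_n=P_\w(X_{2n}=0),\quad p_n(u)=P_\w(X_{2n}=0,\,M_n\le u),\quad q_n(u)=P_\w(X_{2n}=0,\,M_n\ge u).
\]
Note that $p_n=p_n(n)$, $p_n(u)=p_n(\lfloor u\rfloor)$ and $q_n(u)=q_n(\lceil u\rceil)$. The transition operator is $\Pi f(x)=\w_xf(x+1)+(1-\w_x)f(x-1)$. The letter $r$ denotes a positive integer. The threshold in ``for large $r$'' may depend on $\w$, but never on $n$.

\section{General bounds for bridges}\label{general}

The first two lemmas hold for every environment with values in $[c,1-c]$.

\begin{lem}\label{upper}
Given weights $t_x>0$ for $|x|\le r+1$, let
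\[
V(x)=\w_xt_x+\frac{1-\w_x}{t_{x-1}},\qquad |x|\le r.
\]
If $A$ is a set of nearest-neighbor paths $(x_0,\dots,x_{2n})$ in $[-r,r]$ with $x_0=x_{2n}=0$, then
\[
P_\w(A)\le\max_{A}\prod_{k<2n}V(x_k).
\]
In particular, if $V\le\lambda$ on $[-r,r]$ then $p_n(r)\le\lambda^{2n}$.
\end{lem}
\begin{proof}
Let $\w'_x=\w_xt_x/V(x)$, so that $1-\w'_x=(1-\w_x)t_{x-1}^{-1}/V(x)$. A path in $A$ steps from $x$ to $x+1$ as often as from $x+1$ to $x$, so the factors $t_x$ and $t_x^{-1}$ cancel along it. Its probability in $\w$ is thus $\prod_{k<2n}V(x_k)$ times its probability in $\w'$. Now sum over $A$.
\end{proof}

\begin{lem}\label{lower}
Let $f\ge0$ vanish outside $[-r,r]$ but not everywhere, and let $0<\lambda\le1$. If $\Pi f\ge\lambda f$ wherever $f>0$, then $p_n(r)\ge c^{2r}\lambda^{2n}$ for all $n\ge r$.
\end{lem}
\begin{proof}
Let $y$ maximize $f$, and let $S_k$ be the event that $X_0,\dots,X_k\in[-r,r]$. The inequality $\Pi f\ge\lambda f$ is automatic where $f=0$, so induction gives $E_\w^y[f(X_k);S_k]\ge\lambda^kf(y)$. Hence $P_\w^y(S_k)\ge\lambda^k$. Now let the walk go straight from $0$ to $y$ and stay in $[-r,r]$ until time $2n-r$. Its position then has the parity of $r$, so some path of $r$ steps within $[-r,r]$ leads from there to $0$. The total probability is at least $c^{|y|}\lambda^{2n-r-|y|}c^r$.
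\end{proof}

Next we bound the cost of moving against the drift. For $1\le y\le r$, let $h_y(x)$ be the $P_\w^x$-probability of hitting $y$ before the complement of $[-r,r]$. Then $h_y(y)=1$, $h_y=0$ outside $[-r,r]$, and $\Pi h_y=h_y$ on $[-r,r]\setminus\{y\}$.

\begin{lem}\label{back}
There is a constant $\delta>0$ such that, $P$-a.s., for large $r$, all $n$ and all $1\le y\le r$,
\[
q_n(r)\le e^{-\delta r}\qquad\text{and}\qquad 1-h_y(y-1)\le e^{-\delta r}.
\]
\end{lem}
\begin{proof}
The sequence $g_x=P_\w^{x+1}(T_x<\infty)$ is stationary and ergodic. It satisfies $c\le g_x<1$, because the walk tends to $+\infty$. By the strong Markov property, both quantities in the lemma are at most
\[
P_\w^r(T_0<\infty)+P_\w^0(T_{-r}<\infty)=g_0\cdots g_{r-1}+g_{-r}\cdots g_{-1}.
\]
By the ergodic theorem, any $\delta\in(0,-E_P\ln g_0)$ works.
\end{proof}

Finally, we record two uses of the Borel--Cantelli lemma.

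\begin{lem}\label{BC}
\textup{(a)} Let $Z_x\ge0$, $x\in\Z$, be identically distributed and integrable. Then, $P$-a.s., $\max_{|x|\le r+1}Z_x\le r$ for large $r$.

\textup{(b)} Let $\ell=\ell(r)=O(\ln r)$ be a positive integer, and suppose that $P((\w_1,\dots,\w_\ell)\in G_r)\ge(\ln r)^3/r$ for large $r$. Then, $P$-a.s., for large $r$ there is a $y\in[1,r-\ell]$ with $(\w_{y+1},\dots,\w_{y+\ell})\in G_r$.
\end{lem}
\begin{proof}
(a) Since $\sum_xP(Z_x>|x|/2)<\infty$, we have $Z_x\le|x|/2$ for all but finitely many $x$.

(b) Using disjoint intervals of length $\ell$, we see that the probability that no such $y$ exists is at most $\exp\{-\lfloor (r-1)/\ell\rfloor(\ln r)^3/r\}$. This is summable in $r$.
\end{proof}

For example, if $\alpha=P(\w_0=\wm)\in(0,1)$, then by (b), $P$-a.s., for large $r$ there is a $y\in[1,r-\ell]$ with
\begin{equation}\label{run}
\w_{y+1}=\dots=\w_{y+\ell}=\wm,\qquad\text{where}\quad \ell=\ell(r)=\left\lfloor\frac{\ln r-3\ln\ln r}{|\ln\alpha|}\right\rfloor .
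\end{equation}

\section{Case I: Nestling environment}\label{secI}

In this section we add the following assumption.

\begin{asm}\label{nest}
$P(\w_0<1/2)>0$.
\end{asm}

The function $s\mapsto E_P\rho_0^s$ is strictly convex, has value $1$ and negative slope at $0$, and tends to infinity. So $E_P\rho_0^\kappa=1$ for exactly one $\kappa>0$, the exponent of Kesten, Kozlov and Spitzer \cite{KKS}. Moreover $E_P\rho_0^s<1$ for $0<s<\kappa$, and $m:=E_P[\rho_0^\kappa\ln\rho_0]>0$.

\begin{thm}\label{thmI}
Under Assumptions \ref{iid}, \ref{transient} and \ref{nest}, let $\nu=\kappa/(\kappa+1)$. Then, $P$-a.s., $p_n=\exp\{-n^{\nu+o(1)}\}$ and
\[
\lim_{n\to\infty}P_\w\big(M_n\ge n^\beta\mid X_{2n}=0\big)=
\begin{cases}1&\text{if }\beta<\nu,\\ 0&\text{if }\beta>\nu.\end{cases}
\]
\end{thm}

The theorem follows from an estimate for confined bridges.

\begin{prop}\label{propI}
Let $0<\e<1/\kappa$. Then, $P$-a.s., for large $r$ and all $n\ge r$,
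\[
c^{2r}\big(1-r^{-1/\kappa+\e}\big)^{2n}\le p_n(r)\le\big(1-r^{-1/\kappa-\e}\big)^{2n}.
\]
\end{prop}
\begin{proof}
\emph{Upper bound.} Choose $s\in(0,\kappa)$ with $1/s<1/\kappa+\e$, and then $\zeta>1$ with $E_P(\zeta\rho_0)^s<1$. Let
\[
W_x=1+\sum_{k\ge1}\zeta^k\rho_x\rho_{x-1}\cdots\rho_{x-k+1},\qquad\text{so that}\quad W_x=1+\zeta\rho_xW_{x-1}.
\]
The $s$-th moments of the terms decay geometrically. Hence $E_PW_0^s<\infty$, by subadditivity if $s\le1$ and by Minkowski's inequality if $s>1$. Lemma \ref{BC}(a) gives $W_x\le r^{1/s}$ for large $r$ and $|x|\le r+1$. Take
\[
t_x=1-bW_x,\qquad b=c^{-1}r^{-1/\kappa-\e}.
\]
Since $br^{1/s}\to0$, for large $r$ we have $t_x\ge1/\zeta$, and so $1/t_x=1+bW_x/t_x\le1+\zeta bW_x$. Therefore
\[
V(x)\le1-b\w_x(W_x-\zeta\rho_xW_{x-1})=1-b\w_x\le1-r^{-1/\kappa-\e},
\]
and Lemma \ref{upper} applies.

\emph{Lower bound.} Let $\ell=\lceil(1/\kappa-\e/2)m^{-1}\ln r\rceil$ and $R=\rho_1\cdots\rho_\ell$. Under Cram\'er's tilted measure $R^\kappa\,dP$, the variables $\ln\rho_1,\dots,\ln\rho_\ell$ are i.i.d.\ with mean $m$. By the weak law of large numbers, the event $r^{1/\kappa-\e}\le R\le r^{1/\kappa-\e/4}$ has tilted probability at least $1/2$ for large $r$. Its $P$-probability is then at least $\frac12r^{-1+\kappa\e/4}$. So for large $r$, Lemma \ref{BC}(b) gives a $y\in[1,r-\ell]$ with $\rho_{y+1}\cdots\rho_{y+\ell}\ge r^{1/\kappa-\e}$.

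Take $f=h_y$. For $y<x\le r$, the equation $\Pi f(x)=f(x)$ says that $f(x)-f(x+1)=\rho_x(f(x-1)-f(x))$. Hence
\[
(1-f(y+1))\,\rho_{y+1}\cdots\rho_{y+\ell}=f(y+\ell)-f(y+\ell+1)\le1.
\]
By this and Lemma \ref{back}, both $f(y+1)$ and $f(y-1)$ are at least $\lambda=1-r^{-1/\kappa+\e}$ for large $r$. Thus $\Pi f(y)\ge\lambda f(y)$. Since $\Pi f=f$ elsewhere in $[-r,r]$, Lemma \ref{lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
We may assume $\beta>0$. Note that $1-\nu/\kappa=\nu$. Letting $\e\to0$ along a sequence in Proposition \ref{propI}, we get
\[
p_n\ge p_n(n^\nu)\ge\exp\{-n^{\nu+o(1)}\},\qquad p_n(n^\beta)\le\exp\{-n^{1-\beta/\kappa+o(1)}\}\quad\text{for }\beta\le\nu.
\]
If $\beta<\nu$ then $1-\beta/\kappa>\nu$, so $p_n(n^\beta)=o(p_n)$. If $\beta>\nu$ then $q_n(n^\beta)\le e^{-\delta n^\beta}=o(p_n)$ by Lemma \ref{back}. Finally, $p_n\le p_n(n^\nu)+q_n(n^\nu)\le\exp\{-n^{\nu+o(1)}\}$.
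\end{proof}

\section{Case II: Marginally nestling environment}\label{secII}

We now replace Assumption \ref{nest} by the following one, which implies Assumption \ref{transient}.

\begin{asm}\label{marg}
$\wm=1/2$ and $\alpha=P(\w_0=1/2)\in(0,1)$.
\end{asm}

\begin{thm}\label{thmII}
Under Assumptions \ref{iid} and \ref{marg}, let $D=(\pi\ln\alpha)^2/4$. Then, $P$-a.s., $p_n=\exp\{-(D+o(1))n/(\ln n)^2\}$. Moreover, there is a constant $C$ such that, $P$-a.s., for every $\gamma<1$,
\begin{equation}\label{disp}
\lim_{n\to\infty}P_\w\left(n^\gamma<M_n<\frac{Cn}{(\ln n)^2}\;\Big|\;X_{2n}=0\right)=1.
\end{equation}
\end{thm}

\begin{rem}
The upper bound stated in \cite{GP} is $n/(\ln n)^\beta$ for every $\beta<2$, which follows from \eqref{disp}.
\end{rem}

\begin{prop}\label{propII}
Let $\e>0$. Then, $P$-a.s., for large $r$ and all $n\ge r$,
\[
c^{2r}\exp\left\{-\frac{(D+\e)n}{(\ln r)^2}\right\}\le p_n(r)\le\exp\left\{-\frac{(D-\e)n}{(\ln r)^2}\right\}.
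\]
\end{prop}
\begin{proof}
\emph{Upper bound.} Choose $\psi\in(0,\pi/2)$ and $b\in(0,|\ln\alpha|)$ with $(\psi b)^2\ge D-\e$, and let $a=\sin(2\psi)/(2\psi)>0$. On $(0,\psi]$ the function $u^{-1/a}\tan u$ is non-increasing, since its logarithmic derivative is $2/\sin(2u)-1/(au)\le0$. Thus
\begin{equation}\label{tan}
\tan(\rho^au)\ge\rho\tan u\qquad\text{for }0<\rho\le1,\ 0<u\le\psi.
\end{equation}
Let
\[
W_x=1+\sum_{k\ge1}(\rho_x\rho_{x-1}\cdots\rho_{x-k+1})^a,\qquad\text{so that}\quad W_x=1+\rho_x^aW_{x-1}.
\]
We claim that $E_Pe^{bW_0}<\infty$. We have $\rho_0\le1$, with equality with probability $\alpha$. By dominated convergence, $e^{-bw}E_Pe^{b(1+\rho_0^aw)}\to\alpha e^b<1$ as $w\to\infty$. So there are $\mu\in(0,1)$ and $B<\infty$ with
\[
E_Pe^{b(1+\rho_0^aw)}\le\mu e^{bw}+B\qquad\text{for all }w\ge0.
\]
Let $W_x^{(j)}$ be the sum of the first $j$ terms of $W_x$, and $m_j=E_P\exp\{bW_0^{(j)}\}$. Since $W_0^{(j+1)}=1+\rho_0^aW_{-1}^{(j)}$ and $\rho_0$ is independent of $W_{-1}^{(j)}$, we get $m_{j+1}\le\mu m_j+B$. Thus $m_j$ is bounded, and the claim follows by monotone convergence.

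Put $\theta=\psi b/\ln r$. Lemma \ref{BC}(a) with $Z_x=e^{bW_x}$ gives $\theta W_x\le\psi$ for large $r$ and $|x|\le r+1$. Take
\[
t_x=\frac{\cos(\theta W_x)}{\cos(\theta W_x-\theta)}>0.
\]
For $|x|\le r$, write $u=\theta W_{x-1}$, so that $\theta W_x=\rho_x^au+\theta$. The addition formula gives $t_x=\cos\theta-\sin\theta\tan(\rho_x^au)$ and $1/t_{x-1}=\cos\theta+\sin\theta\tan u$. Hence, by \eqref{tan},
\[
V(x)=\cos\theta-\w_x\sin\theta\,\big(\tan(\rho_x^au)-\rho_x\tan u\big)\le\cos\theta\le e^{-\theta^2/2},
\]
and Lemma \ref{upper} applies.

\emph{Lower bound.} Let $y$ and $\ell$ be as in \eqref{run}, and now put $\theta=\pi/(2\ell)$. Take
\[
f(x)=\begin{cases}h_y(x)&x\le y,\\ \cos(\theta(x-y))&y\le x\le y+\ell,\\ 0&x\ge y+\ell.\end{cases}
\]
Then $\Pi f=f$ on $[-r,y)$ and $\Pi f=(\cos\theta)f$ on $(y,y+\ell)$. At $y$ we have $f(y)=1$, $f(y+1)=\cos\theta$, and, by Lemma \ref{back}, $f(y-1)\ge1-e^{-\delta r}\ge\cos\theta$ for large $r$. So Lemma \ref{lower} applies with $\lambda=\cos\theta$, and $-2\ln\cos\theta\sim\theta^2\sim D/(\ln r)^2$.
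\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}]
We may assume $\gamma>0$. For $0<\gamma<1$, Proposition \ref{propII} gives
\begin{equation}\label{rate}
\lim_{n\to\infty}\frac{(\ln n)^2}{n}\ln p_n(n^\gamma)=-\frac{D}{\gamma^2}.
\end{equation}
For $\gamma=1$ it still gives the upper bound in \eqref{rate}, and the lower bound follows from $p_n\ge p_n(n^\gamma)$ by letting $\gamma\uparrow1$. This proves the formula for $p_n$ and shows that $p_n(n^\gamma)=o(p_n)$ for $\gamma<1$. By Lemma \ref{back}, $q_n(Cn/(\ln n)^2)=o(p_n)$ as soon as $C>D/\delta$.
\end{proof}

\section{Case III: Non-nestling environment}\label{secIII}

The assumption for the last case again implies Assumption \ref{transient}.

\begin{asm}\label{non}
$\wm>1/2$ and $\alpha=P(\w_0=\wm)\in(0,1)$.
\end{asm}

\begin{thm}\label{thmIII}
Under Assumptions \ref{iid} and \ref{non}, let $\sigma=2\sqrt{\wm(1-\wm)}$ and $D=(\pi\ln\alpha)^2$. Then, $P$-a.s., $p_n=\sigma^{2n}\exp\{-(D+o(1))n/(\ln n)^2\}$. Moreover, there is a constant $C$ such that, $P$-a.s., \eqref{disp} holds for every $\gamma<1$.
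\end{thm}

\begin{rem}
In \cite{GP} it is assumed in addition that
\begin{equation}\label{gap}
P(\wm<\w_0<\wm+\eta)=0\quad\text{for some }\eta>0.
\end{equation}
The authors expected this to be unnecessary, and Theorem \ref{thmIII} confirms it.
\end{rem}

Fix $\eta>0$ so small that $\alpha_\eta:=P(\w_0<\wm+\eta)<1$. Recall $\ell(r)$ from \eqref{run}, and let
\[
L(r)=\frac{\ln r+3\ln\ln r}{|\ln\alpha_\eta|}+2\ln\ln r+1.
\]

\begin{prop}\label{propIII}
There is a constant $\delta'>0$ such that, $P$-a.s., for large $r$ and all $n\ge r$,
\begin{gather}
c^{2r}\Big(\sigma\cos\frac{\pi}{\ell(r)}\Big)^{2n}\le p_n(r)\le\Big(\sigma\cos\frac{\pi}{L(r)}\Big)^{2n},\label{pIII}\\
q_n(r)\le e^{-\delta'r}\Big(\sigma\cos\frac{\pi}{L(n)}\Big)^{2n}.\label{qIII}
\end{gather}
\end{prop}
\begin{proof}
Let $z=\sqrt{(1-\wm)/\wm}<1$, so that $\wm z=(1-\wm)/z=\sigma/2$. We will use twice the identity
\begin{equation}\label{sine}
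\sin(u+\theta)+\sin(u-\theta)=2\cos\theta\sin u.
\end{equation}

\emph{Upper bounds.} Call a site $x$ \emph{steep} if $\w_x\ge\wm+\eta$, and let $W_x=\min\{k\ge0:x-k\text{ is steep}\}$. Since $P(W_x\ge k)=\alpha_\eta^k$, Lemma \ref{BC}(a) applies to $Z_x=\alpha_\eta^{-W_x}/(W_x+1)^2$. For large $r$ and $|x|\le r+1$ it gives $W_x|\ln\alpha_\eta|\le\ln r+2\ln(W_x+1)$, and hence $W_x|\ln\alpha_\eta|\le\ln r+3\ln\ln r$. Put $K=\ln\ln r$ and $\theta=\pi/L(r)$, and take
\[
t_x=z\,\frac{\sin(\theta(W_x+K+1))}{\sin(\theta(W_x+K))}.
\]
Both angles lie in $[K\theta,\pi-K\theta]$. So both sines are at least $2K\theta/\pi$, and they differ by at most $\theta$. Thus $|t_x/z-1|\le\pi/(2K)$, and $t_x\to z$ uniformly in $|x|\le r+1$ as $r\to\infty$. Now write
\[
V(x)=\frac\sigma2\Big(\frac{t_x}{z}+\frac{z}{t_{x-1}}\Big)-(\w_x-\wm)\Big(\frac1{t_{x-1}}-t_x\Big).
\]
The last factor tends uniformly to $z^{-1}-z>0$. If $x$ is not steep then $W_x=W_{x-1}+1$, and the first term equals $\sigma\cos\theta$ by \eqref{sine}. If $x$ is steep then $V(x)\le\sigma-\eta(z^{-1}-z)+o(1)$. Since $\cos\theta\to1$, there is a constant $\mu\in(0,1)$ such that for large $r$ and $|x|\le r$,
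\[
V(x)\le\sigma\cos\theta,\qquad\text{and}\qquad V(x)\le\mu\sigma\cos\theta\quad\text{if $x$ is steep}.
\]
Lemma \ref{upper} gives the upper bound in \eqref{pIII}.

For \eqref{qIII}, use the same lemma with the weights constructed for $[-n,n]$. A bridge with $M_n\ge r$ visits every site of $[1,r]$ or every site of $[-r,-1]$. By the strong law of large numbers, each of these intervals contains at least $(1-\alpha_\eta)r/2$ steep sites for large $r$. So \eqref{qIII} holds with $\delta'=(1-\alpha_\eta)|\ln\mu|/2$.

\emph{Lower bound.} With $y$ and $\ell$ as in \eqref{run}, take $f(x)=z^x\sin(\pi(x-y)/\ell)$ on $[y,y+\ell]$ and $f=0$ elsewhere. By \eqref{sine}, $\Pi f=\sigma\cos(\pi/\ell)f$ wherever $f>0$, and Lemma \ref{lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIII}]
We have $\ell(r)\sim\ln r/|\ln\alpha|$ and $L(r)\sim\ln r/|\ln\alpha_\eta|$, and $\alpha_\eta\to\alpha$ as $\eta\to0$. Letting $\eta\to0$ along a sequence in \eqref{pIII}, we get
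\[
\lim_{n\to\infty}\frac{(\ln n)^2}{n}\ln\big(\sigma^{-2n}p_n(n^\gamma)\big)=-\frac D{\gamma^2}
\]
for $0<\gamma<1$, and then for $\gamma=1$ exactly as for \eqref{rate}. This gives the formula for $p_n$, and $p_n(n^\gamma)=o(p_n)$ for $\gamma<1$. By \eqref{qIII} for one fixed $\eta$, we have $q_n(r)\le\sigma^{2n}e^{-\delta'r}$. Hence $q_n(Cn/(\ln n)^2)=o(p_n)$ as soon as $C>D/\delta'$.
\end{proof}

\section{Further Refinements}\label{further}

Conjecture 5.1 of \cite{GP} asserts that in Cases II and III, for every $\beta>2$,
\begin{equation}\label{conj}
P_\w\big(M_n\ge n/(\ln n)^\beta\mid X_{2n}=0\big)\to1\quad\text{in $P$-probability.}
\end{equation}
However, lengthening the run in \eqref{run} by one site gains only order $n/(\ln n)^3$ in the exponent, while reaching it from distance $r$ and returning costs order $r$. This suggests the smaller scale $n/(\ln n)^3$, which is the one found by Sznitman \cite{Szn} for one-dimensional Brownian motion in a Poissonian potential. Proposition \ref{propIII} is precise enough to give the corresponding upper bound, up to a factor $\ln\ln n$.

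\begin{thm}
Let Assumptions \ref{iid} and \ref{non} and the gap condition \eqref{gap} hold. There is a constant $C$ such that, $P$-a.s.,
\[
\lim_{n\to\infty}P_\w\left(M_n\ge\frac{Cn\ln\ln n}{(\ln n)^3}\;\Big|\;X_{2n}=0\right)=0.
\]
In particular, for these environments \eqref{conj} fails for every $\beta\in(2,3)$.
\end{thm}
\begin{proof}
Take $\eta$ from \eqref{gap}, so that $\alpha_\eta=\alpha$. Let $r_n=\lfloor n/(\ln n)^3\rfloor$ and $s_n=n\ln\ln n/(\ln n)^3$. Both $\ell(r_n)$ and $L(n)$ equal $\ln n/|\ln\alpha|+O(\ln\ln n)$. Since $2\ln\cos\theta=-\theta^2+O(\theta^4)$, both $2n\ln\cos(\pi/\ell(r_n))$ and $2n\ln\cos(\pi/L(n))$ equal $-(\pi\ln\alpha)^2n/(\ln n)^2+O(s_n)$. By \eqref{pIII} and \eqref{qIII},
\[
\frac{q_n(Cs_n)}{p_n}\le\frac{q_n(Cs_n)}{p_n(r_n)}\le\exp\{-\delta'Cs_n+O(s_n)\}
\]
for large $n$, where the implied constant depends neither on $\w$ nor on $C$. This tends to $0$ if $C$ is large.
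\end{proof}

We do not prove a matching lower bound, and we do not decide \eqref{conj} for the other environments of Cases II and III.

\end{document}
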